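\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{slashed}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{df}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cinf}{{C^\infty(\M)}}
\newcommand{\ds}{{\slashed\partial}}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{On twisting real spectral triples, one chirality at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
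We give a short proof of the theorem of Landi and Martinetti that every real graded spectral triple has a twisted partner. On an eigenspace of the grading each twisted axiom is, term by term, the corresponding untwisted one. Neither matrix computations nor cases on the $KO$-dimension are needed. We also give short proofs, free of coordinates, that this twist is unique on an even dimensional spin manifold, and of the formula for its fluctuations.
\end{abstract}

\tableofcontents
\parskip=1ex

\section{Introduction}

We simplify the proof that a real graded spectral triple can be twisted with no change to its Hilbert space, Dirac operator or real structure. In a twisted spectral triple, a notion due to Connes and Moscovici \cite{CM}, the algebra comes with an automorphism $\rho$ and the role of the commutator is taken by
\begin{equation}
[D,a]_\rho := Da-\rho(a)D .
\end{equation}
Devastato and Martinetti \cite{DM} brought such twists to the Standard Model, together with a twisted first-order condition. Landi and Martinetti \cite{LM} then found a general construction, the \emph{twist by grading}: two copies of the algebra act on the two eigenspaces of the grading, and $\rho$ exchanges them. Their main theorem \cite[Props.~3.7 and 3.8]{LM} states that the outcome is a real graded twisted spectral triple. Later uses of it can be found in \cite{FMsurvey,MNZ}.

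We know of two ways to prove this theorem in the literature. The one in \cite{LM} writes $D$, the real structure $J$ and the two actions of the algebra as block matrices, multiplies out the twisted and the untwisted commutators, and compares the entries. Since $J$ is diagonal or off-diagonal according to the $KO$-dimension, there are two cases. The recent account \cite[\S 2.2]{M26} uses the same matrices for boundedness and refers to \cite{LM} for the real structure. The other way is to specialise the criteria of Filaci and Martinetti \cite[\S\S 4--6]{FM}. These concern a more general twisting operator, and are obtained by expanding the axioms in powers of it.

Our starting point is the observation, made in \cite{LM} at the end of the computations, that the blocks of twisted commutators are blocks of ordinary ones. We show that the computations are unnecessary. The factors to the left of $D$ are flipped, but they also act on the opposite eigenspace, and the two exchanges cancel in each factor separately. The theorem thus follows by substitution, with no decomposition of $D$ or $J$ and for all $KO$-dimensions at once.

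Sect.~\ref{sec:def} contains only definitions. The theorem is Proposition~\ref{main} in Sect.~\ref{sec:main}, and its proof uses nothing beyond them. The last two sections treat its companions on manifolds. In Sect.~\ref{sec:unique} we prove unicity \cite[Prop.~4.2]{LM} without explicit Dirac matrices (Proposition~\ref{unique}). In Sect.~\ref{sec:appl} we recover the fluctuations of the free Dirac operator \cite[Prop.~5.3]{LM} (Proposition~\ref{free}). No result of \cite{LM} is used in any proof.

\section{Real twisted spectral triples}\label{sec:def}

We fix the terminology, first for usual spectral triples and then for twisted ones. Whenever we say that $DX-YD$ is bounded, for bounded operators $X$ and $Y$, we mean as usual that $X$ preserves $\Dom D$ and that $DX-YD$ extends from $\Dom D$ to a bounded operator.

A spectral triple $(\A,\HH,D)$ is given by a $*$-algebra $\A$ of bounded operators on a Hilbert space $\HH$, and a self-adjoint operator $D$ with compact resolvent such that all $[D,a]$, $a\in\A$, are bounded. A grading is a self-adjoint unitary $\Gamma$ commuting with $\A$, preserving $\Dom D$ and anticommuting with $D$. A real structure \cite{Connes} is an antiunitary $J$ with
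\begin{equation}\label{signs}
J^2=\epsilon\,\I,\qquad JD=\epsilon' DJ,\qquad J\Gamma=\epsilon''\Gamma J,
\end{equation}
the three signs encoding the $KO$-dimension. Writing $T^\circ:=JT^*J^{-1}$, one also imposes the zero-order and first-order conditions
\begin{equation}\label{usual}
[a,b^\circ]=0,\qquad [[D,a],b^\circ]=0\qquad\forall a,b\in\A .
\end{equation}

In a twisted spectral triple $(\A,\HH,D;\rho)$ the algebra acts through a $*$-representation $\pi$, the automorphism $\rho$ obeys $\rho(a^*)=(\rho^{-1}(a))^*$, and the operators required to be bounded are
\begin{equation}\label{twcomm}
[D,a]_\rho=D\,\pi(a)-\pi(\rho(a))\,D .
\end{equation}
Gradings are defined as before. We record faithfulness of $\pi$ as a separate property, for the reason given in Remark~\ref{faithful}. The next two notions are Definitions 2.1 and 3.2 of \cite{LM}.

\begin{df}
A twisted spectral triple is real if it carries an antiunitary $J$ obeying \eqref{signs} and, for all $a,b\in\A$,
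\begin{align}
\pi(a)\,\pi(b)^\circ-\pi(b)^\circ\,\pi(a)&=0, \label{zero}\\
[D,a]_\rho\,\pi(b)^\circ-\pi(\rho^{-1}(b))^\circ\,[D,a]_\rho&=0. \label{first}
\end{align}
\end{df}

\begin{df}
A minimal twist of $(\A,\HH,D)$ by a unital $*$-algebra $\B$ is a twisted spectral triple $(\A\otimes\B,\HH,D;\rho)$ in which $\pi(a\otimes 1)=a$ for all $a\in\A$.
\end{df}

\section{Minimal twisting by the grading}\label{sec:main}

In this section we prove the main theorem. Let $(\A,\HH,D)$ be a spectral triple with grading $\Gamma$, and put $p_\pm=\frac12(\I\pm\Gamma)$ and $\HH_\pm=p_\pm\HH$. For $a=(a_+,a_-)$ in $\A\otimes\C^2=\A\oplus\A$, define as in \cite{LM}
\begin{equation}\label{rep}
\pi(a):=a_+p_++a_-p_-,\qquad \rho(a_+,a_-):=(a_-,a_+).
\end{equation}

\begin{prop}[Landi--Martinetti]\label{main}
With \eqref{rep}, the datum $(\A\otimes\C^2,\HH,D;\rho)$ is a minimal twist of $(\A,\HH,D)$, graded by $\Gamma$. Any real structure $J$ of the initial graded triple is a real structure of the twisted one, with the same $KO$-dimension.
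\end{prop}

\begin{proof}
The $p_\pm$ are complementary orthogonal projections commuting with $\A$ and preserving $\Dom D$. So $\pi$ is a $*$-representation that commutes with $\Gamma$, preserves $\Dom D$, and restricts on $\A\otimes1$ to the initial one. The flip is a $*$-automorphism equal to its inverse. The conditions on $D$, $\Gamma$ and $J$ alone, in particular \eqref{signs}, are unchanged. We are left with \eqref{twcomm}--\eqref{first}, which may be checked on each $\HH_s$, $s=\pm$.

By definition,
\begin{equation}\label{left}
\pi(a)=a_s\ \text{ on }\HH_s,\qquad \pi(\rho(a))=a_s\ \text{ on }\HH_{-s}.
\end{equation}
Since $D$ sends $\HH_s\cap\Dom D$ into $\HH_{-s}$, substitution in \eqref{twcomm} gives
\begin{equation}\label{key}
[D,a]_\rho=Da_s-a_sD\quad\text{ on }\HH_s\cap\Dom D.
\end{equation}
Thus $[D,a]_\rho$ is bounded, and it sends $\HH_s$ into $\HH_{-s}$.

In the real case $J^{-1}$ maps $\HH_{\pm s}$ onto $\HH_{\pm t}$, where $t=\epsilon''s$. Hence $\pi(b)^\circ$ preserves $\HH_s$, and \eqref{left} for $b^*$ and $t$ becomes
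\begin{equation}\label{right}
\pi(b)^\circ=b_t^\circ\ \text{ on }\HH_s,\qquad \pi(\rho(b))^\circ=b_t^\circ\ \text{ on }\HH_{-s}.
\end{equation}
Substituting again, the left-hand sides of \eqref{zero} and \eqref{first} are, on $\HH_s$,
\[
a_s\,b_t^\circ-b_t^\circ\,a_s\qquad\text{and}\qquad [D,a_s]\,b_t^\circ-b_t^\circ\,[D,a_s].
\]
Both vanish by \eqref{usual}.
\end{proof}

The proof applies as it stands to a real algebra $\A$, with $\R^2$ in place of $\C^2$.

\begin{rem}\label{faithful}
By \eqref{left}, $\pi$ is faithful exactly when $\A$ acts faithfully on both $\HH_+$ and $\HH_-$. This can fail: take $\A=\HH=\C$, $D=0$, $\Gamma=\I$ and $J$ the complex conjugation. So if faithfulness is made part of the definition of a twisted spectral triple, this necessary and sufficient condition has to be added to the theorem. It is left tacit in \cite{LM} and is stated in \cite[\S 2.2]{M26}.

The condition holds whenever $\A$ contains no non-zero compact operator. Indeed, if $a\in\A$ and $ap_s=0$, then $aD=ap_{-s}D=aDp_s=-[D,a]p_s$ is bounded on $\Dom D$, so that $a=a(D+\ii)\,(D+\ii)^{-1}$ is compact. This use of the resolvent is borrowed from \cite[Lemma 3.1]{LM}.
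\end{rem}

\section{Unicity of the twist on a manifold}\label{sec:unique}

We now show that an even dimensional spin manifold has no other non-trivial minimal twist by a finite dimensional $C^*$-algebra. The proof in \cite{LM} takes the elements of $\B$ to act as constant matrices, and solves $\gamma^\mu X=Y\gamma^\mu$ with recursively defined Dirac matrices; a related local computation is in \cite[Prop.~4.2]{FM}. Here that equation is solved by taking a commutant, and constancy is deduced.

\subsection{Bounded twisted commutators on spinors}

Let $\M$ be a closed Riemannian spin manifold of dimension $2m\geq2$, with spinor bundle $S=S_+\oplus S_-$, chirality $\gamma$ and canonical triple $(\cinf,L^2(\M,S),\ds)$. In this section $p_\pm=\frac12(\I\pm\gamma)$, and $H^1$ is the first $L^2$-Sobolev space. We use the following textbook facts.
\begin{enumerate}
\item[(i)] Clifford multiplication $c(\xi)$ by a real covector is self-adjoint, exchanges $S_+$ and $S_-$, and has square $|\xi|^2$. At each point the products $c(\eta)c(\xi)$ generate the complex algebra $\End S_+\oplus\End S_-$. Moreover $\Dom\ds=H^1(\M,S)$ and $[\ds,f]=-\ii\,c(df)$ \cite{Lawson}.
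\item[(ii)] A bounded operator on $L^2(\M,S)$ commuting with $\cinf$ is the multiplication by a bounded measurable section of $\End S$ \cite[Ch.~IV]{Takesaki}.
\item[(iii)] The Leibniz rule holds in $H^1(\M)\cap L^\infty(\M)$, and an $H^1$ function with zero differential is locally constant \cite[\S 9.1]{Brezis}.
\end{enumerate}
The next proof starts with the classical way of extracting a principal symbol \cite[\S 2.1]{BGV}.

\begin{lemma}\label{symbol}
Let $X,Y$ be bounded operators commuting with $\cinf$, such that $K=\ds X-Y\ds$ is bounded. Then there are functions $x_\pm\in H^1(\M)\cap L^\infty(\M)$ with
\begin{equation}\label{XY}
X=x_+p_++x_-p_-,\qquad Y=x_-p_++x_+p_- .
\end{equation}
\end{lemma}

\begin{proof}
For $f$ real and smooth and $\tau\in\R$ one has $e^{-\ii\tau f}\ds e^{\ii\tau f}=\ds+\tau c(df)$, whence
\[
e^{-\ii\tau f}Ke^{\ii\tau f}=K+\tau\big(c(df)X-Yc(df)\big).
\]
The norm of the left-hand side does not depend on $\tau$, so $c(df)X=Yc(df)$. Finitely many differentials span all cotangent spaces. By (ii), at almost every point we then have
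\[
Y=c(\xi)Xc(\xi)\qquad\text{for every real unit covector }\xi .
\]
Comparing two such covectors shows that $X$ commutes with all $c(\eta)c(\xi)$. By (i) it is a scalar $x_\pm$ on $S_\pm$, and conjugation by $c(\xi)$ exchanges the two scalars. This is \eqref{XY}.

Near any given point, $x_\pm$ is the pointwise product $(\psi,X\psi)$, for a smooth section $\psi$ of $S_\pm$ of unit length there. Since $X\psi\in\Dom\ds$, we get $x_\pm\in H^1(\M)$.
\end{proof}

\subsection{Minimal twists by a finite dimensional algebra}

Given a minimal twist of the canonical triple, write $\pi_\B(b)=\pi(1\otimes b)$. We ask $\pi_\B$ to be faithful over each connected component of $\M$. This is automatic if $\pi$ is faithful, and for connected $\M$ it just means that $\pi_\B$ is faithful.

\begin{prop}[Landi--Martinetti]\label{unique}
Consider such a minimal twist, with $\B$ a finite dimensional $C^*$-algebra and $\rho\neq\id$. Then $\B\simeq\C^2$, and $\pi$ and $\rho$ are given by \eqref{rep} for a grading $\Gamma$ equal to $\pm\gamma$ over each component. If $\M$ is connected, then $\Gamma=\gamma$ for a suitable ordering of the summands of $\C^2$.
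\end{prop}

\begin{proof}
As $\cinf\otimes1$ is central, Lemma~\ref{symbol} applies to $X=\pi(a)$ and $Y=\pi(\rho(a))$ for any $a$. Take $a=1\otimes e$ with $e$ a projection. Then $x_\pm^2=x_\pm$, so $(2x_\pm-1)\,dx_\pm=0$. Since $(2x_\pm-1)^2=1$, the $x_\pm$ are locally constant. Projections span $\B$, so over each component $\pi_\B$ is a unital embedding of $\B$ in $\C p_+\oplus\C p_-$.

If $\B=\C$, then \eqref{XY} gives $\rho=\id$, which is excluded. Hence $\B\simeq\C^2$ and $\Gamma:=\pi_\B(1,-1)$ is $\pm\gamma$ over each component. From $\pi(f\otimes b)=f\,\pi_\B(b)$ we see that $\pi$ is the representation \eqref{rep} built on $\Gamma$. It is faithful, and \eqref{XY} reads $\pi(\rho(f,g))=\pi(g,f)$. So $\rho$ is the flip.
\end{proof}

\begin{rem}
We do not treat the extension to almost commutative geometries in \cite[Prop.~4.4]{LM}, whose conclusion $\B=\C^l\otimes\C^2$ requires a further hypothesis. To see this, apply Proposition~\ref{main} to $\cinf\otimes M_2(\C)$ acting on $L^2(\M,S)\otimes\C^2$, with operator $\ds\otimes\I$ and grading $\gamma\otimes\I$. The result is also a faithful minimal twist of $(\cinf,L^2(\M,S)\otimes\C^2,\ds\otimes\I)$, by the noncommutative algebra $M_2(\C)\otimes\C^2$.
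\end{rem}

\section{Applications}\label{sec:appl}

Formula \eqref{key} also reduces twisted fluctuations to ordinary $1$-forms. We do this for any real graded triple, then specialise to manifolds.

\subsection{Twisted fluctuations of a twist by grading}

Ordinary $1$-forms are finite sums $\sum_j a_j[D,b_j]$ with $a_j,b_j\in\A$. Twisted $1$-forms are finite sums $A_\rho=\sum_j\pi(a_j)[D,b_j]_\rho$ with $a_j,b_j\in\A\otimes\C^2$. A twisted fluctuation \cite[Def.~2.5]{LM} is an operator $D+A_\rho+\epsilon'JA_\rho J^{-1}$ that is self-adjoint.

\begin{lemma}\label{forms}
The twisted $1$-forms are exactly the operators $A_\rho=\omega_+p_++\omega_-p_-$, with $\omega_\pm$ arbitrary ordinary $1$-forms. Moreover
\begin{equation}\label{fluct}
A_\rho+\epsilon'JA_\rho J^{-1}=\omega_s+\epsilon'J\omega_{\epsilon''s}J^{-1}\quad\text{ on }\HH_s .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{key}, $\pi(a)[D,b]_\rho=a_-[D,b_+]\,p_++a_+[D,b_-]\,p_-$, and the four elements $a_\pm,b_\pm$ can be chosen independently. Equation \eqref{fluct} follows from $J^{-1}\HH_s=\HH_{\epsilon''s}$.
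\end{proof}

\subsection{The free Dirac operator}

The canonical triple of $\M$ has $KO$-dimension $2m$ modulo $8$. Its real structure satisfies $JfJ^{-1}=\bar f$, with $\epsilon'=1$ and $\epsilon''=(-1)^m$.

\begin{prop}[Landi--Martinetti]\label{free}
In $KO$-dimension $2$ or $6$, the only twisted fluctuation of $\ds$ is $\ds$ itself. In $KO$-dimension $0$ or $4$, the twisted fluctuations are the operators
\[
\ds-\ii\,c(\beta)\,\gamma ,
\]
with $\beta$ an arbitrary smooth real $1$-form on $\M$.
\end{prop}

\begin{proof}
The ordinary $1$-forms are the operators $-\ii\,c(\alpha)$ with $\alpha$ a complex differential $1$-form. Conjugation by $J$ sends $f[\ds,g]$ to $\bar f[\ds,\bar g]$, that is $\alpha$ to $\bar\alpha$. By Lemma~\ref{forms}, the term $V$ added to $\ds$ and its adjoint are
\[
V=-\ii\sum_{s=\pm} c(\beta_s)\,p_s,\qquad V^*=\ii\sum_{s=\pm} c(\bar\beta_{-s})\,p_s,\qquad\text{where }\ \beta_s=\alpha_s+\bar\alpha_{\epsilon''s}
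\]
and the $\alpha_\pm$ are arbitrary. If $\epsilon''=-1$, then $\bar\beta_{-s}=\beta_s$. So $V^*=-V$, and self-adjointness forces $V=0$. If $\epsilon''=1$, the $\beta_\pm$ are arbitrary real forms. Since a non-zero real covector acts invertibly, $V=V^*$ is equivalent to $\beta_-=-\beta_+$, which gives $V=-\ii\,c(\beta_+)\gamma$.
\end{proof}

\end{document}
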